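\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem*{theorem}{Theorem}
\newtheorem*{ta}{Theorem A}
\newtheorem*{main}{The $d^2=0$ Theorem}

\begin{document}

\title[Perverse sheaves, dilations, and IC-modules]
{Perverse sheaves, dilations, \\ and a short proof of the $d^2=0$ theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vybornov's $d^2=0$ Theorem describes perverse sheaves on a flag variety
or a simplicial complex, together with their hypercohomology, in terms
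of IC-modules. We prove it without Koszul algebras, dg algebras, or
resolutions. One autoequivalence forces one spectral sequence to
degenerate. This gives the formula for hypercohomology, and the
equivalence of categories follows from the same computation in degree one.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
An IC-module is a representation of a quiver whose arrows and relations
are read off from the intersection cohomology of the closures of strata.
The notion is due to M.~Vybornov \cite{V03} and is recalled in
Section~\ref{Defs}. In Section~\ref{Proof} we give a new proof of his
main result.

\begin{ta}
The perverse sheaves on $G/P$ constructible along the Schubert cells form
a category equivalent to that of IC-modules of finite length.
\end{ta}

We obtain the complete statement of \cite{V03}. It includes a formula for
hypercohomology, the case of simplicial complexes (Section~\ref{Simp}),
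and a mixed version (Section~\ref{Mixed}).

\subsection{}
The proof in \cite{V03} starts from the theorem of W.~Soergel and
V.~Ginzburg on extensions of simple perverse sheaves. It then needs three
more things from \cite{BGS}: the Koszulity of the category $\cP$ of
perverse sheaves, the equivalence of $D^b(\cP)$ with the constructible
derived category, and the theory of the Koszul complex. Koszulity is a
deep result, obtained there from mixed sheaves or from the structure
theory of the category $\mathcal O$.

A second route is through formality. O.~Schn\"urer \cite{Sch} describes
$\cP$ by dg modules with a flag, which amount to iterated extensions of
one-dimensional IC-modules. He uses the same derived equivalence and
lifts projective resolutions to mixed Hodge modules. For \'etale and
motivic relatives of this approach cf.\ \cite{RSW, AR, SW}. The simplicial
case is due to R.~MacPherson and has had separate proofs,
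cf.\ \cite{P, V99}.

\subsection{}
Of these ingredients we keep only the Soergel--Ginzburg theorem. Its
degree zero part shows that a Galois automorphism, suitably normalized,
acts on intersection cohomology in degree $i$ by $2^i$. Given such a
\emph{dilation}, the rest of the proof, \ref{Modules}--\ref{Last}, is
elementary homological algebra. It applies unchanged to simplicial
complexes, where the dilation is the identity functor.

For completeness the Appendix derives the Soergel--Ginzburg theorem from
the decomposition theorem. Thus, beyond basic facts about sheaves and
Schubert varieties, Theorem~A rests only on the decomposition theorem and
on the comparison of the \'etale and classical topologies.

\subsection{}
Several ideas are borrowed. Grading the endomorphisms of a projective
generator by Frobenius eigenvalues comes from \cite[\S4]{BGS},
cf.\ \cite{RSW}. The use of eigenvalues to kill higher differentials goes
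back to P.~Deligne and D.~Sullivan, cf.\ \cite{De, Su}. We remove gradings
by the classical Rees construction, and the Appendix follows \cite{Gi}.
Our contribution is the way these are combined: the normalization in
\ref{Galois} replaces the theory of weights, and Proposition~\ref{Prop}
replaces the Koszul complex.

\section{Definitions and the statement}\label{Defs}

\subsection{Setup}\label{Setup}
Let $X$ be one of the following stratified spaces:
\begin{itemize}
\item a flag variety $G/P$ of a complex semisimple group, with its
Schubert cells and the middle perversity;
\item a finite simplicial complex, with its open simplices and any
perversity $p$, so that $p(0)=0$ and $p(n-1)-p(n)\in\{0,1\}$.
\end{itemize}
Let $\cD$ be the bounded derived category of complexes of $\C$-sheaves
constructible along the strata, and let $\cP\subset\cD$ be the category of
perverse sheaves. We write
$$
\Hom^i(F,F')=\Hom_{\cD}(F,F'[i]),\qquad
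\HH^i(F)=\Hom^i(\C_X,F),\qquad C=H^*(X).
$$
These spaces are finite-dimensional, $\Ext^1_{\cP}=\Hom^1$, and the objects
of $\cP$ have finite length, cf.\ \cite{BBD}. The simple objects are the
IC-sheaves $L_S$ of the closures of the strata $S$, and $\End(L_S)=\C$.
Put $IH^*(\overline S)=\HH^*(L_S)$. This is a graded $C$-module.

Call two strata \emph{incident} if they are distinct and one lies in the
closure of the other. Then
\begin{equation}\label{incident}
\Hom^1(L_S,L_T)=0\quad\text{unless $S$ and $T$ are incident.}
\end{equation}
Indeed, if they are not, both are open in $\overline S\cup\overline T$.
An extension of $L_S$ by $L_T$ has no subobject or quotient supported off
$S\cup T$. So it is the intermediate extension of its restriction to
$S\cup T$, and this restriction splits.

\subsection{Definition}
An \emph{IC-module} \cite{V03} consists of vector spaces $V_S$, one for
each stratum, and boundary maps
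$$
v(S,T)\in \Hom^1_C\bigl(IH^*(\overline S),IH^*(\overline T)\bigr)
\otimes\Hom(V_S,V_T)
$$
for incident $S,T$, whose sum $d$ satisfies $d^2=0$. Here $\Hom^i_C$
denotes $C$-linear maps of degree $i$. The \emph{total complex} is
$\bigl(\bigoplus_S IH^*(\overline S)\otimes V_S,\ d\bigr)$. Morphisms are
families of linear maps $V_S\to V'_S$ compatible with $d$. Let $\cA$ be the
category of IC-modules of finite length.

\subsection{}
Here is the full form of Theorem A.

\begin{main}
For $X$ as in \ref{Setup}:
\begin{itemize}
\item[(i)] there is an equivalence $\Phi\colon\cP\to\cA$;
\item[(ii)] the cohomology of the total complex of $\Phi(M)$ is isomorphic
to $\HH^*(M)$, naturally in $M\in\cP$.
\end{itemize}
\end{main}

\subsection{Two properties}\label{Props}
Let $\sigma$ be a $\C$-linear triangulated autoequivalence of $\cD$. If
objects $F,F'$ come with isomorphisms $\phi_F\colon\sigma F\to F$ and
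$\phi_{F'}\colon\sigma F'\to F'$, then $\sigma$ acts on $\Hom^i(F,F')$ by
$$
x\mapsto\phi_{F'}[i]\circ\sigma(x)\circ\phi_F^{-1}.
$$
This action respects composition. We will check the following two
properties of $X$ and deduce the theorem from them.

\begin{itemize}
\item[(E)] The map
$\HH^*\colon\Hom^i(L_S,L_T)\to
\Hom^i_C(IH^*(\overline S),IH^*(\overline T))$
is always injective. It is bijective if $i=1$ and $S,T$ are incident.
\item[(D)] There is a \emph{dilation}: an autoequivalence $\sigma$ with
isomorphisms $\sigma\C_X\to\C_X$ and $\phi_S\colon\sigma L_S\to L_S$ such
that $\sigma$ acts on every $IH^i(\overline S)$ by $t^i$, for a fixed
$t\in\C^*$ which is not a root of unity.
\end{itemize}

\subsubsection{}\label{Reform}
By (E) and (\ref{incident}), a system of boundary maps on $V=(V_S)$ is the
same as an element
$$
\delta\in\bigoplus_{S,T}\Hom^1(L_S,L_T)\otimes\Hom(V_S,V_T),
$$
and $d^2=0$ if and only if $\delta^2=0$. For finite-dimensional $V$ put
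$L(V)=\bigoplus_S L_S\otimes V_S$. Then $\delta$ is a morphism
$L(V)\to L(V)[1]$, and the total complex is $\HH^*(L(V))$ with the
differential induced by $\delta$.

\subsubsection{}
From now on $Q$ stands for $\C_X$ or one of the $L_S$. Under (E) and (D),
\begin{equation}\label{scaling}
\sigma\text{ acts on }\Hom^i(Q,L_T)\text{ by }t^i.
\end{equation}
For $Q=\C_X$ this is (D). For $\xi\in\Hom^i(L_S,L_T)$ and
$x\in IH^j(\overline S)$ we have
$t^j\sigma(\xi)x=\sigma(\xi x)=t^{i+j}\xi x$, so $\sigma(\xi)=t^i\xi$
by (E).

\section{Proof of Theorem A}\label{Proof}

In \ref{SG} and \ref{Galois} we check (E) and (D) for $X=G/P$. In
\ref{Modules}--\ref{Last} the space $X$ is any space from \ref{Setup}
having these two properties.

\subsection{Theorem}\label{SG} (Soergel \cite{So}, Ginzburg \cite{Gi};
cf.\ the Appendix.)
\emph{For all Schubert cells $S,T\subset G/P$ and all $i$, hypercohomology
gives a bijection}
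$$
\Hom^i(L_S,L_T)\longrightarrow
\Hom^i_C\bigl(IH^*(\overline S),IH^*(\overline T)\bigr).
$$

In particular (E) holds.

\subsection{A dilation for flag varieties}\label{Galois}
Take $\ell=3$ and identify the field of coefficients with
$\overline\Q_\ell$. The functor from constructible \'etale
$\overline\Q_\ell$-complexes to classical ones is fully faithful and
commutes with direct and inverse images \cite[6.1.2]{BBD}. So we may regard
$\cD$ as the triangulated category generated by the extensions by zero of
the constant \'etale sheaves on the cells. Any automorphism of the
\emph{scheme} $X$ preserving each cell therefore acts on $\cD$. It
preserves supports and perversity, hence fixes each $L_S$ up to
isomorphism.

The variety $X$ and its cells are defined over $\Q$, so every field
automorphism $\gamma$ of $\C$ acts in this way. Choose $\gamma$ with
$\gamma(\zeta)=\zeta^4$ for all roots of unity $\zeta$ of $3$-power order.
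The classes of Schubert varieties span $H^{2i}(X,\overline\Q_\ell(i))$ and
are fixed by $\gamma$. Hence $\gamma$ acts on $C^{2i}$ by $4^{-i}$. Let
$\sigma$ be the action of $\gamma^{-1}$ and put $t=2$. As $C$ has no odd
part, $\sigma$ acts on $C^j$ by $t^j$ for all $j$.

Choose any isomorphism $\phi_S\colon\sigma L_S\to L_S$. The operator on
$IH^*(\overline S)$ equal to $t^{-i}\sigma$ in degree $i$ is invertible,
$C$-linear, and of degree zero. By Theorem~\ref{SG} it comes from
$\End(L_S)=\C$, so it is a scalar. Dividing $\phi_S$ by this scalar we
obtain (D).

\subsection{Perverse sheaves as modules}\label{Modules}
It is known that each $L_S$ has a projective cover,
cf.\ \cite[3.3.1]{BGS}, \cite{CW}. Here is a direct argument, by a
criterion of P.~Gabriel \cite{Ga}.

Let $F\in\cP$ be supported on a closed union $Z$ of strata, and let
$j\colon T\to Z$ be an open stratum. The cokernel of
${}^pH^0(j_!j^*F)\to F$ is supported on $Z\setminus T$, and the source is a
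sum of copies of $\Delta_T={}^pH^0(j_!j^*L_T)$. By induction on $Z$, the
radical filtration of $F$ has at most
$\sum_T\operatorname{length}\Delta_T$ layers $F_0,F_1,\dots$. With
$L=\bigoplus_T L_T$, the connecting map
$\Hom(F_{n+1},L)\to\Ext^1(F_n,L)$ is injective. So the length of $F_{n+1}$
is at most $\dim\Ext^1(L,L)$ times that of $F_n$. Thus the objects with
$F_0\cong L_S$ have bounded length. Let $\Pi_S$ be a longest one. A
nonsplit extension of $\Pi_S$ by a simple object would be a longer one, so
$\Pi_S$ is projective.

Put $\Pi=\bigoplus_S\Pi_S$ and $A=\End(\Pi)^{\rm opp}$. We use
$\Hom(\Pi,-)$ to identify $\cP$ with the category of finite-dimensional
left $A$-modules. We have $A=k\oplus J$, where $J$ is the radical and $k$
is spanned by the projections $e_S$. For a module $M$ put $M_S=e_SM$. The
object $L(M)$ is then the space $M$ with $J$ acting by zero.

The action of $J$ on an extension identifies $\Hom^1(L_S,L_T)$ with the
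dual of $e_T(J/J^2)e_S$. Let $\{\xi_\nu\}$ and $\{a_\nu\}$ be the unions,
over all $S$ and $T$, of dual bases of these spaces. By additivity, the
class of any extension $0\to L(V')\to M\to L(V)\to0$ is
\begin{equation}\label{class}
\sum_\nu\xi_\nu\otimes(a_\nu\colon V\to V')\ \in\ \Hom^1(L(V),L(V')).
\end{equation}

\subsection{The grading}\label{Grading}
Since $\sigma$ fixes the simple objects, it restricts to an autoequivalence
of $\cP$. Lift each $\phi_S$ to an isomorphism of projective covers
$\sigma\Pi_S\to\Pi_S$, and let $\psi\colon\sigma\Pi\to\Pi$ be their sum.
Define an automorphism $\alpha$ of $A$ by $\sigma(\alpha(a))=\psi^{-1}a\psi$.
It fixes each $e_S$. The map $f\mapsto\sigma(f)\psi^{-1}$ identifies the
module $\sigma M$ with the space $M$ on which $a$ acts as $\alpha(a)$.
Under this identification each $\phi_S$ is the identity map.

It follows that the action of $\sigma$ on $\Hom^1(L_S,L_T)$ is the
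transpose of $\alpha$. By (\ref{scaling}), $\alpha$ acts on $J/J^2$ by $t$,
and hence on $J^n/J^{n+1}$ by $t^n$. These numbers are distinct, so
$\alpha$ is diagonalizable and we get a grading
$$
A=\bigoplus_{n\ge0}A_n,\qquad A_n=\Ker(\alpha-t^n).
$$
Here $A_0=k$ and $A_1\cong J/J^2$, so $k$ and $A_1$ generate $A$. We now
take the $a_\nu$ in $A_1$. For every $M\in\cP$, graded or not, put
$$
\delta_M=\sum_\nu\xi_\nu\otimes a_\nu\colon\ L(M)\to L(M)[1].
$$
Let $K_Q(M)$ be the graded space
$\Hom^*(Q,L(M))=\bigoplus_S\Hom^*(Q,L_S)\otimes M_S$ with the operator
induced by $\delta_M$.

\subsection{Proposition}\label{Prop}
\emph{For every $M\in\cP$ we have $\delta_M^2=0$, and there are
isomorphisms, natural in $M$,}
\begin{equation}\label{key}
\Hom^i(Q,M)\cong H^i(K_Q(M)).
\end{equation}

We begin with graded modules.

\subsection{Lemma}\label{Graded}
\emph{Let $M=\bigoplus_n M^n$ be a finite-dimensional graded $A$-module.
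Then $\delta_M^2=0$, and there are isomorphisms (\ref{key}) natural for
homogeneous module maps of any degree.}

\begin{proof}
Filter the perverse sheaf $M$ by the submodules $M^{\ge n}$. The
subquotients are the $L(M^n)$. By (\ref{class}), the restriction of
$\delta_M$ to $L(M^n)$ is the composite
$$
L(M^n)\to M^{\ge n+1}[1]\to L(M^{n+1})[1]
$$
of a connecting morphism and a projection. So $\delta_M^2$ contains two
consecutive arrows of a distinguished triangle, and it vanishes.

The filtration gives a spectral sequence converging to $\Hom^*(Q,M)$ whose
first page is the complex $K_Q(M)$. We index it so that
$$
E_1^{n,i}=\Hom^i(Q,L(M^n)),\qquad
d_r\colon E_r^{n,i}\to E_r^{n+r,\,i+1}.
$$
Multiplication by $t^{-n}$ on $M^n$ is an isomorphism of filtered modules
$\sigma M\to M$. Hence $\sigma$ acts on the spectral sequence, and by
(\ref{scaling}) it acts on $E_r^{n,i}$ by $t^{i-n}$. On the target of $d_r$
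it acts by $t^{i-n+1-r}$. Therefore $d_r=0$ for $r\ge2$.

For fixed $i$ the numbers $t^{i-n}$ are distinct, so the eigenspaces of
$\sigma$ split the filtration of $\Hom^i(Q,M)$. Thus
$\Hom^i(Q,M)=\bigoplus_nE_2^{n,i}=H^i(K_Q(M))$. This isomorphism is natural
for maps of degree zero. It does not change when the grading of $M$ is
shifted, since this only multiplies the action of $\sigma$ by a scalar.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
Every module is a quotient of a free module, which is graded. So
$\delta_M^2=0$.

For an $A$-module $N$ of any dimension put
$h^i(N)=\varinjlim\Hom^i(Q,N')$, the limit being over the
finite-dimensional submodules $N'\subset N$. Since $A$ is
finite-dimensional and direct limits are exact, the $h^i$ take short exact
sequences to long exact sequences. By passing to the limit,
Lemma~\ref{Graded} gives $h^i(N)=H^i(K_Q(N))$ for all graded $N$.

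Apply this to the Rees module $N=M[u,u^{-1}]$, graded by the powers of $u$,
on which $a\in A_n$ acts as $au^n$. The differential of $K_Q(N)$ is
$u\delta_M$, so
$$
h^i(N)=H^i(K_Q(M))[u,u^{-1}]
$$
as $\C[u]$-modules. On this space $1-u$ is injective, with cokernel
$H^i(K_Q(M))$. The long exact sequence of
$$
0\longrightarrow N\xrightarrow{\ 1-u\ }N\xrightarrow{\ u\mapsto1\ }M
\longrightarrow0
$$
identifies the same cokernel with $h^i(M)=\Hom^i(Q,M)$. Every step is
natural in $M$.
\end{proof}

\subsection{End of the proof}\label{Last}
By \ref{Reform} and Proposition~\ref{Prop}, $\Phi(M)=((M_S),\delta_M)$ is an
IC-module. The functor $\Phi$ is exact. It is fully faithful because the
$e_S$ and the $a_\nu$ generate $A$. Part (ii) of the theorem is (\ref{key})
for $Q=\C_X$. It remains to show that $\Phi$ is essentially surjective.

\subsubsection{}\label{Nilp}
Consider an extension of $\Phi(L_S)$ by $\Phi(M)$ in $\cA$, and lift the
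basis vector of $\Phi(L_S)$ to the stalk at $S$. The element $\delta$ of the
extension takes the form
$$
\begin{pmatrix}\delta_M&\eta\\0&0\end{pmatrix},
\qquad \eta\in\Hom^1(L_S,L(M)).
$$
Its square vanishes exactly when $\delta_M\eta=0$. Changing the lift by
$m\in M_S=\Hom^0(L_S,L(M))$ adds $\delta_Mm$ to $\eta$. So by (\ref{key}),
$$
\Ext^1_{\cA}(\Phi(L_S),\Phi(M))=H^1(K_{L_S}(M))\cong\Ext^1_{\cP}(L_S,M).
$$
The linear map induced by $\Phi$ from the right side to the left side is
injective, since $\Phi$ is fully faithful. The dimensions are finite and
equal, so it is bijective. By induction on length, every iterated extension
of the $\Phi(L_S)$ is in the essential image of $\Phi$.

\subsubsection{}\label{Presentation}
Let $\Lambda$ be the quotient of the tensor algebra $T_k(A_1)$ by the
quadratic relations expressed by
$\sum_{\mu,\nu}\xi_\mu\xi_\nu\otimes a_\mu a_\nu=0$. By \ref{Reform},
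IC-modules are the same as $\Lambda$-modules. As $\delta_A^2=0$, there is a
surjection $\Lambda\to A$, and $\Phi$ is restriction along it.

The module $\Lambda/\Lambda_{>n}$ is graded and finite-dimensional, hence an
iterated extension of the $\Phi(L_S)$. By \ref{Nilp} it is an $A$-module.
So the kernel of $\Lambda\to A$ lies in $\Lambda_{>n}$ for every $n$, and
$\Lambda=A$. The modules of finite length over $A$ are the
finite-dimensional ones, so $\Phi$ is an equivalence. \qed

\subsection{Example: $\mathbb P^1$}
Let $V_0$ and $V_1$ be the stalks at the point and at the open cell. The
total complex is $V_1\xrightarrow{a}V_0\xrightarrow{b}V_1$, in degrees
$-1,0,1$. The algebra $A$ has the basis $e_0,e_1,a,b,ab$, on which $\alpha$
has the eigenvalues $1,1,2,2,4$. The sheaf $j_!\C[1]$ extended from the open
cell has $V_0=V_1=\C$, $a=1$ and $b=0$. The cohomology is a line in degree
$1$, namely $H^2_c(\mathbb A^1)$.

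\section{Simplicial complexes}\label{Simp}

We check (E) and (D) for a finite simplicial complex. By
\ref{Modules}--\ref{Last} this proves the remaining case of the theorem.

\subsection{Simple objects}
We follow \cite{P}. A simplex $S$ of dimension $n>0$ has \emph{type $*$} if
$p(n)<p(n-1)$, and \emph{type $!$} otherwise. Vertices have both types.
With $\omega$ denoting the dualizing complex,
$$
L_S=\begin{cases}
\C_{\overline S}[-h(S)],\quad h(S)=p(n),&\text{in type }*,\\
\omega_{\overline S}[-h(S)],\quad h(S)=p(n)+n,&\text{in type }!.
\end{cases}
$$
Indeed, for $j\colon S\to X$ we have $\C_{\overline S}=Rj_*\C_S$ and
$\omega_{\overline S}\cong j_!\C_S[n]$. Along a face of dimension $m<n$ the
first complex has zero costalks, and stalks in degree $p(n)<p(m)$. The
second case is Verdier dual to the first.

Thus $IH^*(\overline S)$ is a line in degree $h(S)$. Property (D) holds with
$t=2$, the identity functor $\sigma$, the identity map of $\C_X$, and
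$\phi_S=2^{h(S)}$.

\subsection{Extensions}
Adjunction and Verdier duality give
\begin{align*}
\Hom^*(\C_{\overline S},\C_{\overline T})&=H^*(\overline S\cap T),&
\Hom^*(\C_{\overline S},\omega_{\overline T})
 &=H_{-*}(\overline S\cap\overline T),\\
\Hom^*(\omega_{\overline S},\omega_{\overline T})&=H^*(S\cap\overline T),&
\Hom^*(\omega_{\overline S},\C_{\overline T})&=0\quad(S\ne T).
\end{align*}
Each intersection is empty or contractible. So each nonzero space is a
line. It is spanned by restriction to a face, by the dual of such a map, or
by the composite $\C_{\overline S}\to\C_v\to\omega_{\overline T}$ through a
common vertex $v$. All these maps induce isomorphisms on $\HH^*$, which
proves the injectivity in (E).

As the dimension grows, $h$ takes the values $0,-1,-2,\dots$ in type $*$ and
$0,1,2,\dots$ in type $!$. Let $S,T$ be incident. For $i=1$ the target in
(E) is zero unless $h(T)=h(S)+1$. In that case either both have type $*$ and
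$T$ is a face of $S$, or both have type $!$ and $S$ is a face of $T$. Either
way $\Hom^1(L_S,L_T)$ is a line, and (E) follows.

\section{Mixed perverse sheaves}\label{Mixed}

\subsection{}
An IC-module is \emph{mixed} if its stalks are graded,
$V_S=\bigoplus_nV^n_S$, and the boundary maps raise this degree by one. By
\ref{Presentation}, mixed IC-modules are graded $A$-modules.

Let $X_0$ be the split form of $G/P$ over $\F_q$, and let $\ell$ be a prime
not dividing $q$. In this section we work on $X_0\otimes\overline\F_q$ with
$\Q_\ell$-complexes whose cohomology sheaves are constant along the cells.
Theorem~\ref{SG} holds here with the same proof. The category
$\widetilde\cP$ of \cite[4.4]{BGS} consists of the perverse sheaves on $X_0$
having a finite increasing filtration $W$ such that $W_m/W_{m-1}$ is a
direct sum of Tate twists $L_S((\dim S-m)/2)$, with $m\equiv\dim S\bmod2$.

\begin{theorem}
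The category $\widetilde\cP$ is equivalent to the category of mixed
IC-modules of finite length over $\Q_\ell$ such that $V^n_S=0$ whenever
$n\not\equiv\dim S\bmod2$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the Frobenius pull-back and $\phi_S$ the usual Frobenius
structure on $L_S$. Then $\sigma$ acts on $C^{2i}$ by $q^i$ and fixes
$IH^{-\dim S}(\overline S)=H^0(S)$. As in \ref{Galois}, it follows that
$\sigma$ acts on $IH^i(\overline S)$ by $q^{(i+\dim S)/2}$.

If we adjoin $t=\sqrt q$ to the coefficients and multiply $\phi_S$ by
$t^{-\dim S}$, then (D) holds and \ref{Modules}--\ref{Last} apply. This
rescaling changes $\alpha$ only by a scalar on each $e_TAe_S$. So the
grading and the equality $\Lambda=A$ hold over $\Q_\ell$, and the original
$\alpha$ acts on $e_TA_ne_S$ by $q^{(n+\dim T-\dim S)/2}$.

By \cite[5.1.2]{BBD}, perverse sheaves on $X_0$ embed as a full subcategory,
closed under extensions, into pairs consisting of a perverse sheaf $M$ over
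$\overline\F_q$ and an isomorphism $\phi\colon\sigma M\to M$. For an
$A$-module $M$, such a $\phi$ is a linear bijection with
$\phi(\alpha(a)x)=a\phi(x)$.

For an object of $\widetilde\cP$, the map $\phi$ acts on $(W_m/W_{m-1})_S$
by $q^{(m-\dim S)/2}$. Hence it is diagonalizable on $M_S$. Place the
eigenspace with this eigenvalue in degree $-m$. The condition on $\phi$ then
says precisely that $M$ is a graded module. Conversely, a graded module with
the stated parity defines such a $\phi$, and the filtration
$W_m=M^{\ge-m}$ shows that $(M,\phi)$ lies in $\widetilde\cP$. A module map
commutes with $\phi$ exactly when it preserves the grading.
\end{proof}

\subsection{}
By the proof of Lemma~\ref{Graded}, the total complex of this mixed
IC-module is the first page of the spectral sequence of $W$. So the
equivalence is the functor $\mathcal H$ of \cite[\S6]{V03}.

\section{Final remarks}

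\subsection{Koszulity}
The groups $\Ext^i_{\cP}$ with $i\ge2$ never occur in the proof. For flag
varieties they agree with $\Hom^i$ by \cite[3.3.2]{BGS}. Granting this,
(\ref{scaling}) is the statement that the grading of \ref{Grading} is
Koszul. In this order Koszulity is a consequence of the argument.

\subsection{Choices}
The functor $\Phi$ depends on the dilation and on the lift $\psi$. We do not
claim that it is canonical. It would be interesting to construct a dilation
for $G/P$ within the classical topology.

\section{Appendix. The Soergel--Ginzburg theorem}

We prove Theorem~\ref{SG} by Ginzburg's method \cite{Gi}, with
Bott--Samelson resolutions and parity in place of weights. No novelty is
claimed here.

\subsection{The class of an open cell}
Let $U\cong\mathbb A^m$ be open in a complete variety $Z$, and let
$c\in H^{2m}(Z)$ be the image of a generator of $H_c^{2m}(U)$. If the
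cohomology sheaves of a complex $K$ on $Z$ are constant on $U$, then $K|_U$
is a sum of shifted constant sheaves. Multiplication by $c$ then factors as
\begin{equation}\label{factor}
\HH^*(Z,K)\xrightarrow{\ r\ }\HH^*(U,K)\xrightarrow{\ \sim\ }
\HH_c^{*+2m}(U,K)\xrightarrow{\ e\ }\HH^{*+2m}(Z,K).
\end{equation}

\subsection{Lemma}\label{Good}
\emph{Call $F\in\cD$ good if its stalks lie in even degrees and $\HH^*(F)$
maps onto each of them. Then $L_S[-\dim S]$ is good.}

\begin{proof}
Let $\pi\colon G/B\to G/P'$ be the projection to any partial flag variety.
Clearly $\pi^*$ preserves good complexes. We claim that $\pi_*$ does too.

Let $F$ be good and let $Y$ be the fibre of $\pi$ over a torus-fixed point.
Its intersections with the Schubert cells pave it by affine spaces, and
$H^*(G/B)\to H^*(Y)$ is onto. Let $Z\subset Y$ be a closed union of these
cells, and $U$ a cell open in $Z$. By induction on $Z$, all terms of
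\begin{equation}\label{ses}
0\to\HH_c^*(U,F)\to\HH^*(Z,F)\to\HH^*(Z\setminus U,F)\to0
\end{equation}
are even and the sequence is exact. The same holds for the constant sheaf,
so $c$ extends to $G/B$. By (\ref{factor}), the image of $c\,\HH^*(F)$ in
the middle term is the left term. By induction, $\HH^*(F)$ maps onto the
middle term. The case $Z=Y$ proves the claim.

Start with the skyscraper sheaf at the base point of $G/B$. Apply the
functors $\pi^*\pi_*$ for minimal parabolics along a reduced word for the
shortest Weyl group element representing $S$, and push forward to $G/P$. The
result is good. It is the direct image of the constant sheaf on a
Bott--Samelson resolution of $\overline S$. By the decomposition theorem
\cite[6.2.5]{BBD} it has $L_S[-\dim S]$ as a direct summand.
\end{proof}

\subsection{Proof of Theorem \ref{SG}}
For a closed union of cells $i\colon Z\to X$ put
$$
M_Z=\HH^*(i^*L_S),\qquad N_Z=\HH^*(i^!L_T),\qquad
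E_Z=\Hom^*(i^*L_S,i^!L_T).
$$
We show by induction on $Z$ that $E_Z\to\Hom^*_C(M_Z,N_Z)$ is bijective. Let
$U$ be an open cell of $Z$ and $Z'=Z\setminus U$. The class $c$ extends
to $X$.

For $K=i^*L_S$ the map $r$ in (\ref{factor}) is onto by Lemma~\ref{Good},
and $e$ is injective by parity, as in (\ref{ses}). By Verdier duality the
same is true for $K=i^!L_T$. Hence
\begin{align*}
M_{Z'}&=M_Z/cM_Z,&\HH^*(U,i^*L_S)&=M_Z/\Ker c,\\
N_{Z'}&=\Ker(c\colon N_Z\to N_Z),&\HH^*(U,i^!L_T)&=N_Z/\Ker c.
\end{align*}
Put $E_U=\Hom^*(i^*L_S|_U,\,i^!L_T|_U)$. This is the space of all linear
maps $M_Z/\Ker c\to N_Z/\Ker c$. A $C$-linear map $f\colon M_Z\to N_Z$
induces such a map. The induced map is zero if and only if $cf=0$, that is,
if and only if $f$ factors through a map $M_{Z'}\to N_{Z'}$. We get an exact
sequence
$$
0\to\Hom^*_C(M_{Z'},N_{Z'})\to\Hom^*_C(M_Z,N_Z)\to E_U.
$$

The decomposition $Z=Z'\sqcup U$ also gives a long exact sequence with terms
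$E_{Z'},E_Z,E_U$. By Lemma~\ref{Good} and induction, all three lie in
degrees congruent to $\dim S+\dim T$ modulo $2$. So
$0\to E_{Z'}\to E_Z\to E_U\to0$ is exact. Hypercohomology maps this sequence
to the preceding one, bijectively on the outer terms, and therefore
bijectively in the middle. The case $Z=X$ is the theorem. \qed

\begin{thebibliography}{RSW}

\bibitem[AR]{AR} P.~Achar and S.~Riche, \emph{Koszul duality and
semisimplicity of Frobenius}, Ann. Inst. Fourier \textbf{63} (2013);
arXiv:1102.2820.

\bibitem[BBD]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne,
\emph{Faisceaux pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem[BGS]{BGS} A.~Beilinson, V.~Ginzburg, and W.~Soergel,
\emph{Koszul duality patterns in representation theory}, J. Amer. Math.
Soc. \textbf{9} (1996), 473--527.

\bibitem[CW]{CW} A.~Cipriani and J.~Woolf, \emph{Perverse sheaves and
finite-dimensional algebras}, arXiv:2007.03060.

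\bibitem[De]{De} P.~Deligne, \emph{La conjecture de Weil II}, Publ. Math.
IH\'ES \textbf{52} (1980), 137--252.

\bibitem[Ga]{Ga} P.~Gabriel, \emph{Indecomposable representations II},
Symposia Mathematica XI, Academic Press, 1973, 81--104.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{Perverse sheaves and $\C^*$-actions},
J. Amer. Math. Soc. \textbf{4} (1991), 483--490.

\bibitem[P]{P} A.~Polishchuk, \emph{Perverse sheaves on a triangulated
space}, Math. Res. Lett. \textbf{4} (1997), 191--199.

\bibitem[RSW]{RSW} S.~Riche, W.~Soergel, and G.~Williamson, \emph{Modular
Koszul duality}, Compos. Math. \textbf{150} (2014); arXiv:1209.3760.

\bibitem[Sch]{Sch} O.~Schn\"urer, \emph{Equivariant sheaves on flag
varieties}, Math. Z. \textbf{267} (2011); arXiv:0809.4785.

\bibitem[So]{So} W.~Soergel, \emph{Kategorie $\mathcal O$, perverse Garben
und Moduln \"uber den Koinvarianten zur Weylgruppe}, J. Amer. Math. Soc.
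\textbf{3} (1990), 421--445.

\bibitem[SW]{SW} W.~Soergel and M.~Wendt, \emph{Perverse motives and graded
derived category $\mathcal O$}, J. Inst. Math. Jussieu \textbf{17} (2018);
arXiv:1404.6333.

\bibitem[Su]{Su} D.~Sullivan, \emph{Infinitesimal computations in
topology}, Publ. Math. IH\'ES \textbf{47} (1977), 269--331.

\bibitem[V99]{V99} M.~Vybornov, \emph{Sheaves on triangulated spaces and
Koszul duality}, arXiv:math/9910150.

\bibitem[V03]{V03} M.~Vybornov, \emph{Perverse sheaves, Koszul IC-modules,
and the quiver for the category $\mathcal O$}, Invent. Math. \textbf{167}
(2007); arXiv:math/0309247.

\end{thebibliography}

\end{document}
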